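\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\widehat{\mathbb C}}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Area}{Area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Plateau--Douglas problem for infinitely many contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of least area surfaces of genus zero that span a countable family of disjoint Jordan curves in $\R^n$ or in a compact Riemannian manifold. The result applies if the diameters of the curves are square-summable, and then the curves may accumulate in an arbitrary way. It also applies, with no assumption on the diameters, if the curves accumulate only on a totally disconnected set.

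The minimizer is parametrized conformally on Schottky sets. In $\R^n$ it is a proper branched minimal surface away from the limit set of the curves, and it is continuous everywhere if that set is totally disconnected. As an application, an infinite chain of linked curves in $\R^3$ bounds a connected least area surface of genus zero.
\end{abstract}
\maketitle

\section{Introduction}

Plateau's problem asks for a surface of least area with a given boundary. In its parametric form one also restricts the topology of the surface, and the usual method is to minimize energy in place of area.

Let us recall how this works for one Jordan curve, following Douglas \cite{D1} and Rad\'o \cite{Ra}. Among maps of the disk that parametrize the curve on the boundary, area and Dirichlet energy have the same infimum. A minimizing sequence is normalized at three boundary points. Its boundary values are then equicontinuous, because maps of bounded energy are almost constant on suitable small circular arcs. The limit is conformal and harmonic.

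For finitely many contours the domain has to vary as well, and a minimizing sequence may split into pieces. This is excluded by the \textit{Douglas condition}, which says that the infimum of area is strictly smaller than the infimum over split surfaces. Existence under this condition goes back to Douglas \cite{D3}, Shiffman \cite{Sh} and Courant \cite{Co}. Jost \cite{Jo} and Tomi and Tromba \cite{TT} gave modern treatments. Fitzi and Wenger \cite{FW} extended the theory to metric spaces, and Creutz and Fitzi \cite{CF} to singular configurations of curves.

Douglas \cite{D4} also posed the problem for infinitely many contours, together with their limit points, and proposed an extension of his method under a hypothesis of the same kind. To our knowledge, all complete existence proofs require the number of contours to be finite. The theory of currents allows very general boundaries, but it does not control the genus.

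Three difficulties appear in the infinite case. First, detaching a small contour costs little area, so one cannot expect a uniform gap in the Douglas condition. Second, the small contours can influence the surface collectively. Third, they can leave no room for a surface in the usual sense: the boundary squares of the standard Sierpi\'nski carpet ought to be spanned by the carpet itself, which has no interior.

\subsection{Results}
Let $X$ be $\R^n$ or a compact subset of $\R^n$. By the Nash embedding theorem this includes compact Riemannian manifolds. Let $\Gamma=\{\Gamma_i\}_{i\in I}$ be a countable family of pairwise disjoint Jordan curves in $X$ with bounded union. The \textit{limit set} $Z$ consists of the points all of whose neighborhoods meet infinitely many of the curves. We assume that we are given a compact, totally disconnected, possibly empty set $P\subset Z$ such that
\begin{equation}\label{H}
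\sum_{i:\,\Gamma_i\not\subset V}\diam(\Gamma_i)^2<\infty\quad\text{for every open set } V\supset P.
\end{equation}
The two main cases are the following.
\begin{enumerate}
\item[(A)] $\sum_i\diam(\Gamma_i)^2<\infty$. Here $P=\emptyset$, and $Z$ is arbitrary.
\item[(B)] $Z$ is totally disconnected. Here $P=Z$, and the sum in \eqref{H} has finitely many terms.
\end{enumerate}

A \textit{Schottky set} $S$ is obtained from the sphere $\C$ by removing the interiors of pairwise disjoint closed round disks $D_i$, $i\in J$. A \textit{sheet} spanning the subfamily $\Gamma_J=\{\Gamma_i\}_{i\in J}$ is a Sobolev map $u\colon S\to X$ that parametrizes $\Gamma_i$ monotonically on $\partial D_i$. A \textit{surface of genus zero spanning} $\Gamma$ consists of a partition of $I$ and one sheet for each part. Its area is the integral of the Jacobian over the set where $u\notin P$. We denote the infimum of these areas by $a(\Gamma)$. The precise definitions are in Section \ref{sec:sheets}. In case (B) the competitors include all the classical ones; see Example \ref{classical}.

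\begin{theorem}\label{main}
Suppose that \eqref{H} holds and that $a(\Gamma)<\infty$. Then there exists a surface of genus zero spanning $\Gamma$ whose area is $a(\Gamma)$ and whose sheets are weakly conformal. It has only one sheet if
\begin{equation}\label{douglas}
a(\Gamma)<a(\Gamma_J)+a(\Gamma_{I\setminus J})\quad\text{whenever } \emptyset\neq J\subsetneq I.
\end{equation}
\end{theorem}

In \eqref{douglas} the same set $P$ is used for all three families, and no uniform gap is required. The curves need not be rectifiable. If $X=\R^n$ and their lengths are square-summable, then $a(\Gamma)<\infty$, since each curve can be spanned by a cone.

\begin{theorem}\label{regularity}
Let $X=\R^n$ and let $u\colon S\to\R^n$ be a sheet of the surface in Theorem \ref{main}. After changing $u$ on a set of area zero disjoint from the circles $\partial D_i$, the following hold.
\begin{enumerate}
\item[(a)] The set $L=u^{-1}(Z)$ is compact, and $S\setminus L$ is a bordered surface, possibly empty or disconnected.
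\item[(b)] The map $u\colon S\setminus L\to\R^n\setminus Z$ is continuous and proper. It is harmonic and weakly conformal in the interior.
\item[(c)] If $Z$ is totally disconnected, then $u$ is continuous on all of $S$.
\end{enumerate}
\end{theorem}

We do not claim continuity on $L$ when $Z$ contains a non-trivial continuum. Nevertheless, in case (A) every sheet obeys the usual lower bound for area in terms of winding numbers; see Proposition \ref{winding}. We do not treat higher genus.

Douglas \cite{D2} showed that two linked curves in $\R^3$ bound a minimal annulus. We obtain an infinite version of this result.

\begin{corollary}\label{chain}
Let $\Gamma_1,\Gamma_2,\dots$ be disjoint Jordan curves in $\R^3$ with square-summable lengths, converging to a point $y_\infty$ that lies on none of them. Suppose that $\Gamma_i$ and $\Gamma_j$ have non-zero linking number exactly when $|i-j|=1$. Then, with $P=\{y_\infty\}$, the infimum $a(\Gamma)$ is attained by a connected branched minimal surface of genus zero that is proper in $\R^3\setminus\{y_\infty\}$ and has boundary $\bigcup_i\Gamma_i$.
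\end{corollary}

\subsection{Methods and organization}
Our Sobolev functions are defined through paths that may cross the disks, at a cost equal to the oscillation on each circle that they meet. This way of measuring paths comes from the transboundary modulus of Schramm \cite{Sc}. Ntalampekos used it to define Sobolev spaces and to minimize energy on carpets of area zero \cite{N1}. He later used it to uniformize planar packings with square-summable diameters by disk packings \cite{N2}, which is the closest earlier result to case (A).

Section \ref{sec:notation} contains preliminaries. In Section \ref{sec:sobolev} we prove a self-improvement property that makes the Sobolev class stable when the disks move. In Section \ref{sec:sheets} we compare area with energy, using equivariant quasiconformal deformations as in \cite{Su,BKM}. Section \ref{sec:compact} contains the compactness theorem. In Section \ref{sec:existence} we apply it once for each contour, with the three-point normalization of that contour, and obtain Theorem \ref{main}. Theorem \ref{regularity} is proved in Section \ref{sec:regularity}. Section \ref{sec:topology} treats winding and linking numbers.

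\section{Notation and preliminaries}\label{sec:notation}

We use the spherical metric and area on $\C$. A \textit{disk} is a closed round disk that is neither a point nor the whole sphere. The radius of $D_i$ is $r_i$, and $2D_i$ is the concentric ball of twice the radius. For a Schottky set we have $\sum r_i^2\le C$, by comparing areas. The letter $C$ denotes constants that may change from line to line. We write $N_\rho(E)$ for the open $\rho$-neighborhood of $E$. For a linear map, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm.

A \textit{path} is a non-constant rectifiable curve $\gamma\colon[0,\ell]\to\C$ parametrized by arclength. For a given Schottky set we put
\[
I_\gamma=\{i:\gamma((0,\ell))\cap D_i\neq\emptyset\}.
\]
Thus the endpoints are ignored. A maximum over the empty set is $0$. A property holds for \textit{almost every path} if it fails only on a family of $2$-modulus zero. We use the following standard facts; see \cite[Chapter 5]{HKST} and \cite[Chapters 5 and 6]{EG}.

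\begin{enumerate}
\item[(F1)] If a property holds for almost every path, then almost every path has it on all of its subpaths. It also holds for almost every member of a family of parallel segments, of radial segments, or of concentric circles. Almost every path avoids a given countable set, has length zero in a given set of area zero, and satisfies $\int_\gamma g\,ds<\infty$ for a given Borel function $g\in L^2$.

\item[(F2)] If non-negative Borel functions $G_k$ converge weakly in $L^2$ to a Borel function $G$, then $\liminf_k\int_\gamma G_k\,ds\le\int_\gamma G\,ds$ for almost every path. This follows from the lemmas of Mazur and Fuglede.

\item[(F3)] If $G\in L^2$ and $0<\delta<\rho<1$, then
\[
\int_{\partial B(z,r)}G\,ds\le C\|G\|_2\,(\log(\rho/\delta))^{-1/2}
\]
for a set of $r\in(\delta,\rho)$ of positive measure, by the Cauchy--Schwarz inequality.

\item[(F4)] A bounded measurable function on a square is in $BV$ if its essential variations on horizontal and vertical segments are integrable. Bounded subsets of $BV(\C)$ are precompact in $L^1$. A $BV$ function is approximately differentiable a.e., and it agrees with a $C^1$ function outside a set of arbitrarily small area. The gradients of its mollifications converge a.e.\ to its approximate gradient.
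\end{enumerate}

The next lemma converts sums over disks to integrals. Its first estimate is an instance of an inequality of Bojarski \cite{Bo}.

\begin{lemma}\label{boj}
Let $\{D_i\}$ be disjoint disks, let $\{a_i\}\in\ell^2$ be non-negative, and set $h=\sum_i a_ir_i^{-1}\chi_{2D_i}$. Then $\|h\|_2\le C\|a\|_{\ell^2}$, and every path satisfies
\[
\sum_{i\in I_\gamma}a_i\le\int_\gamma h\,ds+C\max_{i\in I_\gamma}a_i .
\]
Here $C$ is absolute. In particular, the sum is finite for almost every path.
\end{lemma}

\begin{proof}
Let $M$ be the uncentered maximal operator. For $\varphi\ge0$ we have
\[
\int h\varphi\le C\sum_i \frac{a_i}{r_i}\int_{D_i}M\varphi\le C\|a\|_{\ell^2}\|M\varphi\|_2\le C\|a\|_{\ell^2}\|\varphi\|_2 .
\]
This proves the first claim. Now let $\delta=\diam\gamma$ and $i\in I_\gamma$. If $r_i<\delta/4$, then $\gamma$ leaves $2D_i$, so it has length at least $r_i$ there. Otherwise $D_i$ contains a disk of radius $\delta/4$ that meets $\gamma$. These disks are disjoint, so there are at most $C$ of them.
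\end{proof}

\section{Sobolev functions on Schottky sets}\label{sec:sobolev}

Fix a Schottky set $S$. For $f\colon S\to\R$ we put $\osc_i(f)=\diam f(\partial D_i)$. A subset of $S$ is \textit{negligible} if it has area zero and is disjoint from the circles $\partial D_i$. The next definition is a variant of those in \cite{N1,N2}.

\begin{definition}
A bounded Borel function $f\colon S\to\R$ lies in $\W(S)$ if $\sum_i\osc_i(f)^2<\infty$ and there are a non-negative Borel function $g\in L^2(\C)$ and a negligible set $N$ such that
\begin{equation}\label{ug}
|f(x)-f(y)|\le\int_\gamma g\,ds+\sum_{i\in I_\gamma}\osc_i(f)
\end{equation}
for almost every path $\gamma$ with endpoints $x,y\in S\setminus N$.
\end{definition}

We denote by $\tilde f$ an extension of $f$ to $\C$ that is constant on each $\inter D_i$, with a value from $f(\partial D_i)$. Then \eqref{ug} holds for $\tilde f$ and all endpoints outside $N$. Indeed, if $x\in\inter D_i$, we discard the part of $\gamma$ before its last visit to $D_i$, at the cost $\osc_i(f)$. We treat $y$ in the same way.

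The following criterion recovers \eqref{ug} from a cruder inequality, and it identifies the best function $g$. The fact that the terms for the disks improve to oscillations appears, for carpets of area zero, in \cite{N1}.

\begin{prop}\label{improve}
Let $f\colon S\to\R$ be bounded and Borel. Let $g\in L^2(\C)$ be non-negative and Borel, and let $\{a_i\}\in\ell^2$ satisfy $a_i\ge\osc_i(f)$. Suppose that $N$ is negligible and that
\begin{equation}\label{weak}
|f(x)-f(y)|\le\int_\gamma g\,ds+\max_{i\in I_\gamma}a_i
\end{equation}
for almost every path with endpoints $x,y\in S\setminus N$. Then:
\begin{enumerate}
\item[(a)] $\|\tilde f\|_{BV}\le C(\|f\|_\infty+\|g\|_2+\|a\|_{\ell^2})$, where $\|f\|_\infty=\sup|f|$;
\item[(b)] the approximate gradient satisfies $|\nabla f|\le g$ a.e.\ on $S$;
\item[(c)] $f\in\W(S)$, and \eqref{ug} holds with $|\nabla f|\chi_S$ in place of $g$.
\end{enumerate}
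\end{prop}

By Lemma \ref{boj}, every $f\in\W(S)$ satisfies \eqref{weak} with $a_i=C\osc_i(f)$ and some $g\in L^2$. Hence the proposition applies to all functions of $\W(S)$.

\begin{proof}
Discarding the two ends of a path as above, we obtain
\begin{equation}\label{weak3}
|\tilde f(x)-\tilde f(y)|\le\int_\gamma g\,ds+3\max_{i\in I_\gamma}a_i
\end{equation}
for almost every path with endpoints outside $N$.

Cover $\C$ by finitely many squares in stereographic charts, and fix a direction in one of them. Recall that $\tilde f$ is constant inside each disk. Thus \eqref{weak3} shows that on almost every segment in this direction the variation measure of $\tilde f$ is bounded by $g\,ds$, plus atoms of mass $3a_i$ at the points of $\partial D_i$. A segment contains at most two points of $\partial D_i$, and $\sum a_ir_i\le C\|a\|_{\ell^2}$. Integrating over the segments gives (a).

By (F4), almost all of $\C$ is covered by countably many Borel sets on each of which $\tilde f$ agrees with a $C^1$ function. Hence, for almost every path, $\tilde f\circ\gamma$ has approximate derivative $\nabla\tilde f(\gamma)\cdot\gamma'$ a.e. Applying this to segments in a countable dense set of directions gives (b).

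For (c), fix a path $\gamma$ with endpoints $x,y\in S\setminus N$ that has this differentiability property. We may also assume that \eqref{weak3} holds on its subpaths, that $\int_\gamma g\,ds$ and $\sum_{i\in I_\gamma}a_i$ are finite, and that $T=\{t:\gamma(t)\notin N\}$ has full measure in $[0,\ell]$. Let $H\subset\R$ be the union of the closed convex hulls of the sets $f(\partial D_i)$, $i\in I_\gamma$. Define
\[
\phi(s)=\int_0^s\chi_{\R\setminus H}\quad\text{and}\quad w=\phi\circ\tilde f\circ\gamma .
\]
The function $\phi$ is $1$-Lipschitz, and $\phi\circ\tilde f$ is constant on each $D_i$, $i\in I_\gamma$.

Let $a_{i_1}\ge a_{i_2}\ge\cdots$ be the positive numbers among $a_i$, $i\in I_\gamma$, followed by zeros if there are only finitely many. Fix $s<t$ in $T$ and an integer $m$. Starting at time $s$, we follow $\gamma$ until it meets one of $D_{i_1},\dots,D_{i_m}$. We then skip to the last time in $[s,t]$ at which it lies in that disk, and repeat.

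The function $w$ has equal values at the two ends of each skipped interval. At most $m+1$ intervals remain. Their endpoints lie in $T$, and on their interiors $\gamma$ avoids these $m$ disks. So \eqref{weak3} gives
\[
|w(t)-w(s)|\le\int_s^t g\circ\gamma+3(m+1)a_{i_{m+1}} .
\]
The last term tends to $0$ as $m\to\infty$, since the sequence is decreasing and summable. Therefore $w|_T$ extends to an absolutely continuous function. Its derivative is at most $|\nabla\tilde f|\circ\gamma$ in absolute value a.e., and $\nabla \tilde f=0$ inside the disks. The length of $H$ is at most $\sum_{i\in I_\gamma}\osc_i(f)$, so
\[
|f(x)-f(y)|\le|w(\ell)-w(0)|+\sum_{i\in I_\gamma}\osc_i(f)\le\int_\gamma|\nabla f|\chi_S\,ds+\sum_{i\in I_\gamma}\osc_i(f).\qedhere
\]
\end{proof}

\begin{corollary}\label{calculus}
\begin{enumerate}
\item[(a)] The class $\W(S)$ contains the Lipschitz functions. If $f_1,\dots,f_m\in\W(S)$ and $\varphi\colon\R^m\to\R$ is locally Lipschitz, then $\varphi(f_1,\dots,f_m)\in\W(S)$.
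\item[(b)] Let $f\in\W(S)$ and let $B\subset\C$ be open. If $\osc_i(f)=0$ whenever $D_i\cap B\ne\emptyset$, then $\tilde f\in W^{1,2}(B)$, with gradient $\chi_S\nabla f$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the hypotheses of Proposition \ref{improve} follow from Lemma \ref{boj} and from $\sum r_i^2<\infty$. In (b), inequality \eqref{ug} shows that $\tilde f$ is essentially absolutely continuous on almost every segment in $B$, with derivative in $L^2$.
\end{proof}

\section{Sheets and their area}\label{sec:sheets}

Let $\A$ be the set of $C^1$ functions $\psi\colon\R^n\to\R$ whose gradient is bounded and vanishes near $P$. By \eqref{H},
\[
\sum_{i\in I}\diam(\psi(\Gamma_i))^2<\infty\quad\text{for all }\psi\in\A .
\]
Given disjoint compact sets $K_0,K_1$, some $\psi\in\A$ equals $0$ near $K_0$ and $1$ near $K_1$. Indeed, $P$ splits into disjoint compact sets $P_0\supset P\cap K_0$ and $P_1\supset P\cap K_1$, and it suffices to separate $K_0\cup P_0$ from $K_1\cup P_1$. In particular, $\A$ separates points. By compactness we obtain the following.
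\begin{enumerate}
\item[(S)] For each compact $K\subset\R^n$ and $\eta>0$ there are $\eta'>0$ and a finite subset of $\A$ with this property: if $y,y'\in K$ and $|\psi(y)-\psi(y')|<\eta'$ for all $\psi$ in the subset, then $|y-y'|<\eta$.
\end{enumerate}

A \textit{monotone parametrization} of a Jordan curve is a uniform limit of homeomorphisms from a circle onto the curve. We allow both orientations.

\begin{definition}
Let $\emptyset\ne J\subset I$. A \textit{sheet spanning} $\Gamma_J$ consists of a Schottky set $S$ with disks $D_i$, $i\in J$, and a bounded Borel map $u\colon S\to X$ such that
\begin{enumerate}
\item[(i)] $u|_{\partial D_i}$ is a monotone parametrization of $\Gamma_i$ for all $i\in J$, and
\item[(ii)] $\psi\circ u\in\W(S)$ for all $\psi\in\A$.
\end{enumerate}
\end{definition}

If $P=\emptyset$, then (ii) just says that the coordinates of $u$ lie in $\W(S)$. In general, for each open $V\supset P$ there is a map $\Psi\in\A^n$ that equals the identity outside $V$. We define $Du$ on $\{u\notin V\}$ as the approximate differential of $\Psi\circ u$. It is square-integrable on that set, and it does not depend on $V$ or $\Psi$, up to sets of area zero. On $u^{-1}(P)$ we set $Du=0$. Then
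\[
\nabla(\psi\circ u)=\nabla\psi(u)\,Du\quad\text{a.e.\ on } S,\text{ for all }\psi\in\A .
\]
If $\lambda_1\ge\lambda_2$ are the singular values of $Du$, we define
\[
\Area(u)=\int_S\lambda_1\lambda_2\in[0,\infty].
\]
The area of a surface is the sum of the areas of its sheets. A sheet is \textit{weakly conformal} if $\lambda_1=\lambda_2$ a.e. Note that $\lambda_1=\|Du\|$.

\begin{example}\label{classical}
If $J$ is finite, then every continuous $W^{1,2}$ map $u\colon S\to X$ satisfying (i) is a sheet. Indeed, $\psi\circ u$ extends to a continuous function in $W^{1,2}(\C)$, so it satisfies \eqref{ug} by Fuglede's theorem.

Now let $J$ be arbitrary and $P=Z$. Suppose that $u\colon S\to X$ is continuous and satisfies (i). The disks accumulate only on $u^{-1}(Z)$, so $S\setminus u^{-1}(Z)$ is a bordered surface. If $u$ is locally in $W^{1,2}$ there, up to the border, then $u$ is a sheet. To see this, note that $\psi\circ u$ is locally constant near $u^{-1}(Z)$, and that it is constant on all but finitely many circles. Filling in those circles with constants reduces us to the previous paragraph. The total energy of $u$ may be infinite.
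\end{example}

We need a version of Morrey's $\varepsilon$-conformality lemma \cite{Mo} that keeps all the disks round.

\begin{lemma}\label{morrey}
Let $u\colon S\to X$ be a sheet, let $V\supset P$ be open, and let $\varepsilon>0$. Then there is a sheet $v$ that spans the same curves, has the same image, and satisfies
\[
\int_{\{v\notin V\}}\|Dv\|^2\le\Area(u)+\varepsilon .
\]
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$ consider on $S$ the measurable Riemannian metric
\[
m_\delta=(Du)^{T}Du+\delta(1+\|Du\|^2)\,\mathrm{Id}.
\]
Its conformal structure has bounded distortion. Let $\mathcal G$ be the group generated by the reflections $R_i$ in the circles $\partial D_i$. A reduced word beginning with $R_i$ maps $S$ into $D_i$. Hence the sets $\varphi(S)$, $\varphi\in\mathcal G$, overlap only in sets of area zero. We transport the conformal structure to these sets by $\mathcal G$, and we use the standard structure on the rest of $\C$.

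By the measurable Riemann mapping theorem \cite{AIM}, a quasiconformal homeomorphism $\Phi$ of $\C$ takes this $\mathcal G$-invariant structure to the standard one. Then $\Phi R_i\Phi^{-1}$ is anticonformal, and its fixed set is the Jordan curve $\Phi(\partial D_i)$. So this curve is a circle, and $\Phi(S)$ is a Schottky set.

Put $v=u\circ\Phi^{-1}$. Quasiconformal maps preserve sets of area zero and families of modulus zero, and they are absolutely continuous on almost every path. Thus, if $f$ satisfies \eqref{ug} with $g$, then $f\circ\Phi^{-1}$ satisfies it with $(g\circ\Phi^{-1})\|D\Phi^{-1}\|\in L^2$. Hence $v$ is a sheet. The chain rule holds a.e., by the $C^1$ approximation in (F4).

With respect to $m_\delta$, the map $D\Phi$ is conformal and $Du$ has norm at most $1$. Changing variables, we get
\[
\int_{\{v\notin V\}}\|Dv\|^2\le\int_{\{u\notin V\}}\sqrt{\det m_\delta}.
\]
As $\delta\to0$, the right hand side tends to $\int_{\{u\notin V\}}\lambda_1\lambda_2$ by dominated convergence.
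\end{proof}

\section{Compactness}\label{sec:compact}

We fix three distinct points on each curve $\Gamma_j$, and we denote the first of them by $y_j$. On a sheet whose boundary includes $\Gamma_j$, we choose a preimage in $\partial D_j$ of each of the three points. These are the \textit{marked points} of $j$. We extend each sheet $u$ to a map $\tilde u$ on $\C$ by the value $y_j$ on $\inter D_j$.

Let $u_k\colon S_k\to X$ be sheets with disks $D_j^k$, $j\in J_k$, and with values in a fixed compact set. Define
\begin{equation}\label{gk}
g_k=\|Du_k\|\,\chi_{\{z\in S_k:\ u_k(z)\notin N_{1/k}(P)\}} .
\end{equation}
We assume that, for each $j\in I$, either $j\notin J_k$ for all large $k$, or $j\in J_k$ for all large $k$ and the marked points of $j$ converge. Let $J$ be the set of indices whose marked points converge to three distinct points.

\begin{theorem}\label{compact}
Suppose that $J\ne\emptyset$ and that $g_k$ converges weakly in $L^2(\C)$ to $g$. Then there is a sheet $u\colon S\to X$ spanning $\Gamma_J$ with $\|Du\|\le g$ a.e.\ on $S$.
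\end{theorem}

\begin{proof}
We pass to subsequences without mention. We may assume that $D_j^k$ converges to a set $D_j$ in the Hausdorff sense, where $D_j=\emptyset$ if $j\notin J_k$ for large $k$. For $j\in J$ the limit is a disk. Hence no limit is the whole sphere. Let $J'\supset J$ be the set of indices for which $D_j$ is a disk. These disks have disjoint interiors, so no point lies in more than two of them. The remaining non-empty limits are points.

For $\psi\in\A$ write $f_k=\psi\circ\tilde u_k$, $a_j=\diam\psi(\Gamma_j)$ and $\Lambda=\sup|\nabla\psi|$. For large $k$ we have $|\nabla f_k|\le\Lambda g_k$. Given a finite set $F\subset I$, let $h_k$ be the function of Lemma \ref{boj} for the disks $D_j^k$ and the numbers $a_j\chi_{I\setminus F}(j)$. Proposition \ref{improve}(c) and Lemma \ref{boj} give
\begin{equation}\label{ineqk}
|f_k(x)-f_k(y)|\le\int_\gamma G_k\,ds+C_F\max_{j\in I^k_\gamma}a_j,\qquad G_k=\Lambda g_k+h_k,
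\end{equation}
for almost every path with endpoints outside a negligible set $N_k$. Here $I^k_\gamma$ refers to the disks of $S_k$, the constant $C_F$ depends only on $\#F$, and
\begin{equation}\label{tail}
\|h_k\|_2^2\le C\sum_{j\notin F}a_j^2 .
\end{equation}

\textbf{Step 1: Crosscuts.} Fix a point $z$ on one of the circles $\partial D_j$, $j\in J'$, and put $J(z)=\{l\in J':z\in D_l\}$. A \textit{crosscut} is an arc of a circle $\partial B(z,r)$ that has its endpoints on the disks $D_l^k$, $l\in J(z)$, and is otherwise disjoint from them. We claim that for each small $\eta>0$ there is $\delta>0$ with the following property. For all large $k$ there is $r\in(\delta,\eta)$ such that $|u_k(x)-u_k(y)|<\eta$ for the endpoints $x,y$ of every crosscut in $\partial B(z,r)$.

To see this, take $\eta'$ and finitely many functions $\psi$ from (S), and let $F=\emptyset$. Only finitely many indices $l$ satisfy $C_Fa_l\ge\eta'/2$ for one of these functions. If such an $l$ is not in $J(z)$, then either $D_l=\{z\}$ or $z\notin D_l$. Choose $\rho<\eta$ so that the sets of the second kind avoid $\overline B(z,\rho)$. Then, for any fixed $\delta$ and all large $k$, none of these disks $D_l^k$, $l\notin J(z)$, meets $B(z,\rho)\setminus B(z,\delta)$. If $\delta$ is small, (F3) provides a non-exceptional circle in this annulus on which each of the functions $G_k$ has integral less than $\eta'/2$. The claim follows from \eqref{ineqk}.

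If $J(z)$ contained two indices $j,l$, then for large $k$ some crosscut would join $D_j^k$ to $D_l^k$. This would give $\dist(\Gamma_j,\Gamma_l)<\eta$ for all small $\eta$, which is impossible. Hence the disks $D_j$, $j\in J'$, are disjoint. They define a Schottky set $S'$.

\textbf{Step 2: Boundary values.} For $j\in J'$ choose M\"obius transformations $T_{j,k}\to\mathrm{id}$ with $T_{j,k}(D_j)=D_j^k$, and put $\tau_{j,k}=u_k\circ T_{j,k}|_{\partial D_j}$. Let $z\in\partial D_j$. By Step 1, for large $k$ there is an arc $\alpha_k\subset \partial D_j$ with
\[
\partial D_j\cap B(z,\delta/2)\subset\alpha_k\subset B(z,2\eta)
\]
whose endpoints have images within distance $\eta$. Since $\tau_{j,k}$ is monotone, either $\alpha_k$ or its complementary arc has an image of diameter at most $\omega(\eta)$. Here $\omega$ depends only on $\Gamma_j$, and $\omega(\eta)\to0$ as $\eta\to0$. For small $\eta$, an arc that contains two marked points cannot have such a small image.

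If $j\in J$, then the complementary arc contains two marked points. So the maps $\tau_{j,k}$ are equicontinuous, and they converge uniformly to a monotone parametrization $\tau_j$ of $\Gamma_j$.

If $j\in J'\setminus J$, we take $z$ to be the common limit of two marked points. Then $\alpha_k$ contains both of them. So $\tau_{j,k}$ converges on $\partial D_j\setminus\{z\}$ to a constant $\tau_j\in\Gamma_j$.

\textbf{Step 3: The limit map.} For each $\psi$, the sequence $f_k$ is bounded in $BV$ by Proposition \ref{improve}(a). Using (S) and a diagonal argument, we find that $\tilde u_k$ converges a.e.\ to a Borel map $U\colon\C\to X$. We take $U=y_j$ on $\inter D_j$, $j\in J'$. For each $j\in J'$ the maps $\tilde u_k\circ T_{j,k}$ converge to $U$ in $L^1$, so we may assume that they converge a.e. Define $u=\tau_j$ on $\partial D_j$, $j\in J'$, and $u=U$ on the rest of $\C$.

\textbf{Step 4: The Sobolev property.} Fix $\psi\in\A$ and a finite set $F$, and put $f=\psi\circ u$. Along a further subsequence $h_k$ converges weakly to some $h$. Then $G_k$ converges weakly to $G=\Lambda g+h$. Introduce an extra index $0$, with $T_{0,k}=\mathrm{id}$. For each $j\in J'\cup\{0\}$ the functions $(G_k\circ T_{j,k})\|DT_{j,k}\|$ also converge weakly to $G$.

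Let $N'$ be a set of area zero that contains the circles of $S'$, the sets $T_{j,k}^{-1}(N_k)$, and the points where one of the convergences in Step 3 fails. We consider only paths $\gamma$ that, together with their subpaths, have the following properties:
\begin{itemize}
\item they avoid the limits $D_j$ that are points, and the exceptional points of Step 2;
\item each path $T_{j,k}\circ\gamma$ is non-exceptional for \eqref{ineqk};
\item $\liminf_k\int_{T_{j,k}\circ\gamma}G_k\,ds\le\int_\gamma G\,ds$ for each $j\in J'\cup\{0\}$;
\item they have length zero in $N'$.
\end{itemize}
By (F1) and (F2), almost every path is of this kind.

Suppose first that $\gamma$ runs from $x\notin N'$ to $y$, where either $y\notin N'$, or $y\in\partial D_j$ and $\gamma$ meets $D_j$ only at its final time. In the first case we set $j=0$. We apply \eqref{ineqk} to $T_{j,k}\circ\gamma$. The left hand side tends to $|f(x)-f(y)|$. The index $j$ does not occur in the maximum. Any other fixed index $l\notin I_\gamma$ does not occur for large $k$, because $D_l$ is disjoint from the compact set $\gamma([0,\ell])$. Since $a_l\to0$, we conclude that
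\[
|f(x)-f(y)|\le\int_\gamma G\,ds+C_F\max_{l\in I_\gamma}a_l .
\]

Now suppose that each endpoint of $\gamma$ lies either in $S'\setminus N'$ or on a circle. Split $\gamma$ at an interior point outside $N'$. If one of the two halves ends on $\partial D_j$ and meets $D_j$ earlier, we stop it at its first visit to $D_j$, at the cost $a_j$. This proves \eqref{weak} on $S'$, with the function $G$ and the numbers $(2C_F+2)a_l$.

By Proposition \ref{improve} we have $f\in\W(S')$ and $|\nabla f|\le\Lambda g+h$. Letting $F$ increase to $I$ and using \eqref{tail}, we obtain $|\nabla(\psi\circ u)|\le\Lambda g$. There are countably many $1$-Lipschitz functions in $\A$ whose gradients at each point outside $P$ come arbitrarily close to every unit vector; one can take radial bump functions. Therefore $\|Du\|\le g$ a.e.\ on $S'$.

Finally, for $j\in J'\setminus J$ we fill in the disk $D_j$, with $u$ equal to the constant $\tau_j$ there. This gives a map on the Schottky set $S$ with disks $D_j$, $j\in J$. The filled circles have oscillation zero, so \eqref{ug} persists on $S$. Thus $u$ is the desired sheet.
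\end{proof}

\section{Existence of a minimizer}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{main}]
Take a sequence of surfaces spanning $\Gamma$ whose areas tend to $a(\Gamma)$. We may assume that their values lie in a fixed compact set. Indeed, if $X=\R^n$, we compose with a smooth bounded $1$-Lipschitz map that is the identity on a large ball; this preserves (i) and (ii) and does not increase area.

Apply Lemma \ref{morrey} to each sheet of the $k$-th surface, with $V=N_{1/k}(P)$ and with errors whose sum is at most $1/k$. The functions \eqref{gk} then satisfy
\begin{equation}\label{energy}
\limsup_{k\to\infty}\sum_{\text{sheets}}\int g_k^2\le a(\Gamma).
\end{equation}
Note that the measure with density $g_k^2$ is invariant under M\"obius changes of coordinates.

We choose marked points on all sheets. For $i\in I$, consider the sheet of the $k$-th surface whose boundary includes $\Gamma_i$. Its \textit{$i$-coordinate} is the M\"obius coordinate in which the marked points of $i$ are $0,1,\infty$. By a diagonal argument we may assume that $g_k$, written in the $i$-coordinate, converges weakly to a function $g^i$ for every $i$.

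We may also assume that each pair $i,j$ satisfies one of the following alternatives, and that in the last two the marked points of $j$ converge in the $i$-coordinate.
\begin{enumerate}
\item The curves $\Gamma_i,\Gamma_j$ belong to different sheets for all large $k$.
\item They belong to the same sheet, and the transition maps from the $j$-coordinate to the $i$-coordinate converge to a M\"obius transformation.
\item They belong to the same sheet, and the transition maps converge to a constant $b_{ij}$, locally uniformly in the complement of one point $c_{ij}$.
\end{enumerate}
Alternative (2) defines an equivalence relation on $I$. It holds precisely when the marked points of $j$ have three distinct limits in the $i$-coordinate. Choose a representative $i$ of each class, and apply Theorem \ref{compact} in the $i$-coordinate. We obtain a sheet $u^i$ that spans the curves of this class and satisfies $\|Du^i\|\le g^i$. Together these sheets form a surface spanning $\Gamma$.

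Let $F$ be a finite set of representatives. For $i\in F$ let $K_i$ be a compact set, in the $i$-coordinate, that avoids the finitely many points $b_{ij}$ and $c_{ji}$, $j\in F$. By (1) and (3), the sets $K_i$ correspond to disjoint parts of the $k$-th surface for large $k$. Weak lower semicontinuity and \eqref{energy} give
\[
\sum_{i\in F}\int_{K_i}(g^i)^2\le a(\Gamma).
\]
We enlarge first the sets $K_i$ and then $F$. Summing over all representatives, we obtain
\[
a(\Gamma)\le\sum_i\Area(u^i)\le\sum_i\int\|Du^i\|^2\le a(\Gamma).
\]
Hence the surface has area $a(\Gamma)$. Moreover, $\lambda_1\lambda_2=\lambda_1^2$ a.e.\ on each sheet, so the sheets are weakly conformal.

If there is more than one sheet and $J$ is one of the classes, then $a(\Gamma_J)+a(\Gamma_{I\setminus J})\le a(\Gamma)$. This is excluded by \eqref{douglas}.
\end{proof}

\section{Regularity}\label{sec:regularity}

In this section $X=\R^n$, and $u\colon S\to\R^n$ is a sheet of the minimizer. It has least area among the sheets spanning the same curves, and $\Area(u)=\frac12\int_S|Du|^2<\infty$.

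\begin{lemma}\label{EL}
Suppose that $w\in\W(S)^n$ vanishes on all circles $\partial D_i$ and on $u^{-1}(V)$, for some open $V\supset P$. Then $\int_S Du\cdot Dw=0$.
\end{lemma}

\begin{proof}
Let $\Psi\in\A^n$ equal the identity outside $V$. For $\psi\in\A$ and $t\in\R$ we have
\[
\psi(u+tw)=\psi(u)+\psi(\Psi\circ u+tw)-\psi(\Psi\circ u).
\]
By Corollary \ref{calculus}(a), $u+tw$ is a sheet spanning the same curves. Therefore
\[
\tfrac12\int_S|Du|^2\le\Area(u+tw)\le\tfrac12\int_S|Du+t\,Dw|^2 ,
\]
and the claim follows by letting $t\to0$ from both sides.
\end{proof}

For $z\in S$ and $r>0$, let $R(z,r)$ be the smallest closed set that contains $u(z')$ for a.e.\ $z'\in S\cap B(z,r)$, and also for every $z'\in B(z,r)$ lying on a circle. The \textit{cluster set}
\[
\mathcal C(z)=\bigcap_{r>0}R(z,r)
\]
is non-empty and compact, and it is upper semicontinuous in $z$. We have $u(z)\in\mathcal C(z)$ outside a negligible set.

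In the next two proofs $D_*$ denotes the disk that contains $z$, if there is one. Each of the other disks avoids all sufficiently small balls around $z$.

\begin{lemma}\label{connected}
The set $\mathcal C(z)$ is connected.
\end{lemma}

\begin{proof}
Suppose that it is the union of disjoint non-empty compact sets $K_0$ and $K_1$. If $D_*$ exists, we arrange that $u(z)\in K_0$. Take $\psi\in\A$ equal to $0$ near $K_0$ and to $1$ near $K_1$. For small $r$, the function $\psi$ takes only the values $0,1$ on $R(z,2r)$, and $\psi\circ u=0$ on $\partial D_*\cap B(z,2r)$. Let $\zeta$ be a Lipschitz function that equals $1$ on $B(z,r)$ and is supported in $B(z,2r)$. Put $f=\zeta\cdot(\psi\circ u)\in\W(S)$.

A sufficiently small ball $B$ around $z$ meets only $D_*$ and disks contained in $B(z,r)$. The function $f$ is constant on the boundary of each of these disks, and $\nabla f=0$ a.e.\ on $S\cap B$. By Corollary \ref{calculus}(b), $\tilde f$ is constant a.e.\ on $B$. Hence $\psi$ is constant on $\mathcal C(z)$, a contradiction.
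\end{proof}

\begin{lemma}\label{cluster}
There is a point $y_0\in\R^n$ such that $\mathcal C(z)\subset Z\cup\{y_0\}$.
\end{lemma}

\begin{proof}
We apply (S), (F3) and \eqref{weak3} on the arcs $\partial B(z,r)\setminus\inter D_*$, as in Step 1 of the proof of Theorem \ref{compact}. This shows that, for a set of arbitrarily small radii of positive measure, the oscillation of $u$ on the arc, outside a negligible set, is as small as we please.

Since $u$ is bounded, for each $m$ we obtain a point $p_m$ and a compact set $E_m\subset(0,1/m)$ of positive measure such that
\begin{equation}\label{radii}
|u-p_m|<1/m\quad\text{a.e.\ on }\{z'\in S:\dist(z',z)\in E_m\}.
\end{equation}
If $D_*$ exists, the arcs end on $\partial D_*$, and we can take $p_m=u(z)$. Along a subsequence, $p_m$ converges to a point $y_0$. Put $K=Z\cup\{y_0\}$ and $\lambda=\|Du\|$.

Fix $\rho>0$. All but finitely many contours lie in $N_\rho(Z)$. So we can choose $m$ such that $B(p_m,1/m)\subset N_\rho(K)$, the map $u$ sends the parts of all circles in $B(z,1/m)$ into $N_\rho(K)$, and
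\begin{equation}\label{small}
\int_{S\cap B(z,1/m)}\lambda^2<\pi\rho^2/2 .
\end{equation}
Let $\zeta(z')$ be the proportion of $E_m$ that lies to the right of $\dist(z',z)$. This function is Lipschitz, equals $1$ near $z$, and is supported in $B(z,1/m)$. By \eqref{radii},
\begin{equation}\label{cutoff}
\nabla\zeta=0\quad\text{a.e.\ on }\{u\notin N_\rho(K)\}.
\end{equation}

Let $y\notin N_{2\rho}(K)$, and let $Y$ be a $C^1$ vector field with compact support in $B(y,\rho)$. Lemma \ref{EL} applies to $w=\zeta\cdot(Y\circ u)$. Using \eqref{cutoff} and conformality, we get
\[
\int_S\zeta\lambda^2\,(\operatorname{div}_TY)\circ u=0,
\]
where $T$ is the image plane of $Du$. This says that the $2$-varifold with weight $\mu=u_*(\zeta\lambda^2\,dA)$ is stationary in $B(y,\rho)$. By the monotonicity formula \cite[\S\S17, 40]{Si}, the ratio $\mu(B(y,s))/(\pi s^2)$ is non-decreasing on $(0,\rho]$. By \eqref{small}, it is less than $1/2$.

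On the other hand, approximate differentiability shows that for a.e.\ $z'\in S$ with $\lambda(z')>0$ we have
\[
\liminf_{s\to0}\frac{\mu(B(u(z'),s))}{\pi s^2}\ge\zeta(z').
\]
Hence $Du=0$ a.e.\ on $\{\zeta>1/2\}\cap\{u\notin N_{2\rho}(K)\}$.

Take $\psi\in\A$ that vanishes on $N_{2\rho}(K)$ and is positive outside $N_{3\rho}(K)$. The function $f=\max\{\zeta-1/2,0\}\cdot(\psi\circ u)$ lies in $\W(S)$ and vanishes on all circles. By the above and \eqref{cutoff}, its gradient vanishes a.e. Corollary \ref{calculus}(b) shows that $\tilde f$ is constant a.e., and the constant is $0$. Thus $\mathcal C(z)$ lies in the closure of $N_{3\rho}(K)$. Since $\rho$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
By the two lemmas, each cluster set is either a connected subset of $Z$ or a single point outside $Z$. Let $L$ be the set of points of the first kind. It is compact, by upper semicontinuity.

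On a negligible Borel set we redefine $u(z)$ as the lexicographically least point of $\mathcal C(z)$, so that $u(z)\in\mathcal C(z)$ everywhere. Then $L=u^{-1}(Z)$, and $u$ is continuous at each point whose cluster set is a singleton. This proves (c), as well as continuity on $S\setminus L$. Moreover, $\dist(u(z),Z)\to0$ as $z\to L$, which gives properness.

If infinitely many disks accumulate at $z$, then $\mathcal C(z)$ meets $Z$. So each point of $S\setminus L$ has a neighborhood that meets at most one disk, and (a) follows.

Finally, near an interior point of $S\setminus L$ the map $u$ stays away from $P$. It lies in $W^{1,2}$ there by Corollary \ref{calculus}(b). By Lemma \ref{EL} and Weyl's lemma, it is harmonic.
\end{proof}

\section{Winding and linking numbers}\label{sec:topology}

\subsection{A lower bound for the area}
We show that in case (A) a sheet cannot save area by being discontinuous.

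\begin{prop}\label{winding}
Suppose that $P=\emptyset$. Let $u\colon S\to X$ be a sheet spanning $\Gamma_J$, and let $\Pi\colon\R^n\to\R^2$ be an orthogonal projection. Denote by $w_i(y)$ the winding number of $\Pi\circ u|_{\partial D_i}$ around $y$, where $\partial D_i$ is oriented as the boundary of $D_i$. Then
\[
\Area(u)\ge\int_{\R^2\setminus\bigcup_{i\in J}\Pi(\Gamma_i)}\Bigl|\sum_{i\in J}w_i(y)\Bigr|\,dy .
\]
\end{prop}

\begin{proof}
Put $d_i=\diam\Gamma_i$. Since $\sum d_i^2<\infty$, the sum has finitely many non-zero terms for a.e.\ $y$. We assume that $\infty\in\inter D_1$, and we use the Euclidean metric. Define
\[
G=\|Du\|\chi_S+\sum_{j\ne1}d_jr_j^{-1}\chi_{D_j}\in L^2 .
\]
Fix a finite set $F\ni1$, and let $\Omega=\C\setminus\bigcup_{i\in F}D_i$. Let $v=\Pi\circ\tilde u$ on $\overline\Omega$, and extend the boundary values continuously into each $D_i$, $i\in F$. Let $v_\varepsilon$ be the mollification of $v$ at scale $\varepsilon$.

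We first average \eqref{weak3} over the radial segments that issue from $\partial D_i$, $i\in F$. The $L^2$ norm of a function on a ball of radius $C\varepsilon$ tends to $0$ uniformly. So does the largest $d_j$ among the other disks that come $C\varepsilon$-close to $\partial D_i$. Hence
\begin{equation}\label{trace}
\sup\{|v_\varepsilon(z)-v(z')|:z'\in\partial\Omega,\ |z-z'|\le5\varepsilon\}\to0\quad\text{as }\varepsilon\to0 .
\end{equation}

Next, let $z\in\Omega$ satisfy $\dist(z,\partial\Omega)>5\varepsilon$. Put $B=B(z,\varepsilon)$ and $b=\|G\|_{L^2(B(z,5\varepsilon))}$. We call a disk \textit{large} if its radius is at least $\varepsilon$. Let $d$ be the largest $d_j$ among the large disks that meet $B$. A segment between two random points of $B$ meets $D_j$ with probability at most $Cr_j/\varepsilon$, and only boundedly many large disks meet $B$. Averaging \eqref{ug} over these segments shows that the mean oscillation of $v$ on $B$ is at most $C(b+d)$.

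We call $z$ \textit{good} if $d\le b$. In this case
\begin{equation}\label{good}
|Dv_\varepsilon(z)|^2\le C\varepsilon^{-2}\int_{B(z,5\varepsilon)}G^2 .
\end{equation}

Otherwise $d=d_j>b$ for some $j\notin F$, and we claim that $v_\varepsilon(z)\in N_{Cd_j}(\Pi(\Gamma_j))$. Choose a ball $B'\subset D_j$ of radius $\varepsilon$ that meets $B$. Let $B''$ be the ball of radius $\varepsilon/2$ around the midpoint of their centers. A ball of radius $\varepsilon$ that is disjoint from $B\cup B'$ has its center at distance at least $\sqrt3\,\varepsilon$ from this midpoint, so it avoids $B''$. Thus every large disk that meets $B''$ also meets $B$, and the mean oscillation on $B''$ is at most $Cd_j$. The ball $B''$ overlaps both $B$ and $B'$ in a definite fraction of its area. Since $v=\Pi(y_j)$ on $B'$, the claim follows.

Let $W_F=\bigcup_{j\notin F}N_{Cd_j}(\Pi(\Gamma_j))$, with $C\geq 2$ as in the claim. Let $K$ be a compact set disjoint from $W_F$ and from the curves $\Pi(\Gamma_i)$, $i\in F$. By \eqref{trace}, for small $\varepsilon$ the degree of $v_\varepsilon|_\Omega$ at each $y\in K$ is
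\[
-\sum_{i\in F}w_i(y)=-\sum_{i\in J}w_i(y),
\]
and all preimages of $y$ in $\Omega$ are good. The area formula gives
\[
\int_K\Bigl|\sum_{i\in J} w_i\Bigr|\le\int_{\{z\text{ good}\}}|\det Dv_\varepsilon| .
\]
The integrands on the right are uniformly integrable by \eqref{good}. Also, $Dv_\varepsilon\to\chi_S\,\Pi Du$ a.e.\ in $\Omega$, by (F4). So the left hand side is at most $\Area(u)$. It remains to enlarge $K$ and then $F$, noting that the area of $W_F$ is at most $C\sum_{j\notin F}d_j^2$.
\end{proof}

\subsection{Chains of linked curves}
The surgery below is the classical exchange and round-off argument; compare \cite{MY}.

\begin{proof}[Proof of Corollary \ref{chain}]
We have $a(\Gamma)<\infty$, so Theorems \ref{main} and \ref{regularity} give a minimizer with continuous sheets. For each component $\Sigma$ of a set $S\setminus L$ that contains a circle, we form a new sheet. It keeps the disks whose circles lie in $\Sigma$, it equals $u$ on $\Sigma$, and it equals $y_\infty$ elsewhere. By Example \ref{classical}, these sheets again form a minimizer. We show that there is only one of them.

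Otherwise, for some $m$ the curves $\Gamma_1,\dots,\Gamma_m$ belong to one sheet $u$, while $\Gamma_{m+1}$ belongs to another sheet $v$. A non-constant conformal harmonic map has isolated branch points and discrete fibers. So we can choose a circle $c$ in the domain of $u$, parallel and close to $\partial D_m$, that avoids the branch points of $u$ and the preimages of the branch values of $v$.

Among the contours of $v$, the loop $u(c)$ has non-zero linking number only with $\Gamma_{m+1}$. We claim that it meets the image of $v$. If not, we cone off all but finitely many contours of $v$ inside a small ball around $y_\infty$. This shows that a signed sum of the remaining contours is null-homologous in the complement of $u(c)$, which contradicts the linking numbers.

The loop avoids $y_\infty$ and the contours of $v$. Thus there are unbranched interior points of the two sheets that have the same image. Around them we choose small round disks whose images, magnified by $1/r$, converge in $C^1$ to two concentric flat unit disks as $r\to0$.

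The two limiting great circles bound a Lipschitz annulus of area less than $2\pi$. This is clear if they coincide. Otherwise, we slit both flat disks along a segment of their common diameter, glue them crosswise, and round off one of the creases. Hence, for small $r$, the images of the two small circles bound a Lipschitz annulus whose area is less than the total area of the images of the two disks.

Finally, we move the complement of the small disk of $v$ into the interior of the small disk of $u$. We use a M\"obius or an anti-M\"obius transformation for this, according to the orientation of the annulus. We map the region between the two circles onto the annulus. By Example \ref{classical}, the result is a sheet that spans the contours of both $u$ and $v$. Its area is less than $\Area(u)+\Area(v)$, a contradiction.
\end{proof}

\end{document}
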